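# Unital and symmetric operahedra: coherence in all dimensions, with no unit laws above dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien and Laplante-Anfossi deduced coherence for categorified non-unital, non-symmetric operads from the simple connectedness of the operahedra. They asked whether unital, symmetric and unital symmetric operahedra exist, and likewise unital permutoassociahedra. We construct all four families as contractible CW complexes, which gives coherence in every dimension. Beyond the classical unit, unitors and triangle, units require only two families of generating 3-cells and one family of generating 4-cells. For monoidal, braided and symmetric monoidal structures this makes eight unit cells in total. If the classical presentation is not imposed, four suffice. We prove that the numbers eight and four, and the dimension bound, are optimal.

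## 1. Known results and new results

### 1.1 Previous work

Curien and Laplante-Anfossi [CL] identify the terms, canonical isomorphisms and axioms of a categorified non-unital, non-symmetric operad with the 2-skeleta of the operahedra. Coherence then follows from van Kampen's theorem. They treat non-unital symmetric monoidal categories in the same way, using Kapranov's permutoassociahedra [Ka]. The questions above are in [CL, §3.1], and higher-dimensional coherence is raised in [CL, §3.2].

The strongest related results I know are the following.

- Došen and Petrić [DP] prove one-dimensional coherence for non-symmetric weak Cat-operads syntactically, units included. In higher dimensions, the operahedra resolve the operad governing non-unital, non-symmetric operads [Ob, La]. Dehling and Vallette [DV] give a chain-level resolution in the non-unital symmetric case.
- Muro and Tonks [MT] construct contractible unital associahedra. They use infinitely many generating unit cells in each arity, of unbounded dimension.
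- Lurie [Lu] and Muro [Mu] prove that unitality of a homotopy associative algebra is a property. Lurie also treats $E_k$-algebras. See [Ha, Ol] for ∞-categories. Barkan [Ba] bounds the arity of the coherences needed for $E_k$-monoids, by a bound that grows with the categorical dimension.
- Following Saavedra [Sa], Joyal and Kock [JK] define units as cancellable idempotents and prove that this suffices for monoidal 2-categories. Kraus [Kr] proves that the corresponding structure on an ∞-semicategory is unique when it exists.

### 1.2 Setting

Our operads are symmetric, have a fixed set $C$ of colours, and take values in compactly generated spaces. To *attach a $d$-cell of arity $r$* is to freely adjoin a $d$-disc of $r$-ary operations, with given colours, along a cellular map on its boundary. An operad built in this way from the initial operad is *cellular*.

The spaces of a cellular operad are CW complexes whose cells are trees of generating cells. Thus vertices are terms and edges are basic isomorphisms in context. The 2-cells are axioms in context, together with bifunctoriality and naturality squares.

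We consider three kinds of inclusion $\mathcal O\subset\mathcal P$.

- **(P)** Here $C=\mathbb N$. An $r$-ary operation of $\mathcal O$ is a planar rooted tree with $r\ge1$ numbered vertices. Its input colours are the numbers of inputs of the vertices, and its output colour is the number of leaves. Composition is substitution. The operad $\mathcal P$ also contains the tree with no vertex. The algebras of $\mathcal O$ and $\mathcal P$ are non-unital and unital non-symmetric operads, respectively.
- **(S)** The same, with the leaves also numbered. The algebras are non-unital and unital symmetric operads.
- **(E$_k$)**, for $1\le k\le\infty$. Here $C=\{1\}$, $\mathcal P$ is the little $k$-cubes operad, and $\mathcal O$ is its part of positive arity.

We call (P) and (S) the *tree cases*. A *model* is a cellular operad $W$ with a weak equivalence $W\to\mathcal O$.

In case (P) the operahedra $P_t$ form a model. For a tree $t$ with $r\ge 2$ vertices, $P_t$ is a polytope of dimension $r-2$ whose faces are the nestings of $t$ [La]. Realize each $P_t$ as the order complex of its face poset. Substitution of nested trees then gives a cellular operad, generated by the top cells. In the same way the associahedra form a model $\mathcal K$ in case (E$_1$).

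In any model, fix vertices $x\circ_i y$ representing the partial compositions, and edge paths
$$\beta:(x\circ_i y)\circ_{i+j-1}z\longrightarrow x\circ_i(y\circ_j z).$$
For the operahedra, take the usual vertices and edges. In case (E$_k$), take them from a cellular map $\mathcal K\to W$ representing the standard map from $E_1$ to $E_k$. In all cases the pentagon commutes up to homotopy.

A *port* is a pair $p=(n,i)$ with $n\in C$ and $0\le i\le n$. For a nullary operation $a$ of colour 1, define unary operations of colour $n$ by
$$T^a_{n,0}(x)=a\circ_1x,\qquad T^a_{n,i}(x)=x\circ_i a\quad(i\ge1).$$
For fixed $n$ these commute up to homotopy.

We now define three extensions of $W$. Each starts with a nullary 0-cell $u$ of colour 1, and we write $T_p=T^u_p$.

**The classical presentation $K$.** Attach $u$ and a 1-cell $\lambda_p:T_p\to\mathrm{id}$ for each port. For each $m,n\in C$ and $1\le i\le m$, attach a triangle $\mu_{m,i,n}$ between the two paths
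$$(x\circ_i\lambda_{n,0}(y))\cdot\beta\quad\text{and}\quad\lambda_{m,i}(x)\circ_i y\ :\ (x\circ_i u)\circ_i y\longrightarrow x\circ_i y .$$

**The presentation $V$.** Attach $u$ and a 1-cell $\alpha:u\circ_1u\to u$. Let $a_p:T_p^2\to T_p$ be the path given by $\beta^{\pm1}$ followed by $\alpha$. For each port, attach a 1-cell $\lambda_p:T_p\to\mathrm{id}$ and a 2-cell $\kappa_p$ between the paths $T_p(\lambda_p(x))$ and $a_p$. In colour 1 the cells $\kappa_p$ are the equations (L) and (R) of [JK, §1].

**The presentation $V^{\min}$.** Attach $u$ and $\alpha$. For each colour $n$, put $T_n=T_{n,0}\cdots T_{n,n}$ and choose an edge path $a_n:T_n^2\to T_n$. Such a path exists because the factors commute and are idempotent up to homotopy. Attach a 1-cell $\lambda_n:T_n\to\mathrm{id}$ and a 2-cell $\kappa_n$ between $T_n(\lambda_n(x))$ and $a_n$.

### 1.3 Results

In Theorems A and B, $W$ is any model in any of the cases (P), (S), (E$_k$).

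**Theorem A.** The map $W\to\mathcal P$ extends to weak equivalences $V\to\mathcal P$ and $V^{\min}\to\mathcal P$.

**Theorem B.** There is an operad $U$, with a weak equivalence $U\to\mathcal P$ under $W$, obtained from the classical presentation $K$ by attaching only:

- one nullary 3-cell;
- one binary 3-cell for each triangle $\mu_{m,i,n}$;
- one unary 4-cell for each port.

In case (E$_k$), the operad $V^{\min}$ has four cells beyond those of $W$, and $U$ has eight.

**Theorem C (optimality).** In case (E$_k$), let $Z$ be obtained from $W$ by attaching cells, and let $Z\to\mathcal P$ be a weak equivalence under $W$.

1. If there are finitely many attached cells, then in each arity as many have even dimension as odd dimension.
2. There are at least four attached cells.
3. If the attached cells of dimension at most 2 are those of $K$, then there are at least eight attached cells, and one of them has dimension at least 4.

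In the tree cases, the operations with all colours equal to 1 form an instance of (E$_1$). So these bounds apply to the cells of colour 1, and dimension 4 in Theorem B is optimal in every case.

For $r\ge1$, let $\mathcal T_r$ be the groupoid whose objects are the planar rooted trees with $r$ vertices and whose morphisms are the isomorphisms of the underlying non-planar trees.

**Theorem D (symmetric operahedra).** In case (S) there is a model $S$ containing the operad of operahedra. Its generating cells of arity $r$ correspond to the nondegenerate $d$-simplices of the nerve of $\mathcal T_r$, for $(r,d)\ne(1,0)$. The cell corresponding to such a simplex has dimension $r+d-2$.

**Corollary E.** Unital operahedra, symmetric operahedra, unital symmetric operahedra and unital permutoassociahedra exist as contractible CW complexes. They are described in §8.

In case (E$_k$), Theorem A is a short step from Lurie's theorem and the Saavedra–Joyal–Kock–Kraus description of units. The tree cases need a new argument, given in §3, because partial compositions are not encoded by a semigroup structure for the composition product. To my knowledge the tree cases of Theorem A, Theorems B–D and Corollary E are new. Theorems B and C are new already for the associahedra.

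The complexes are infinite, as are those of Muro and Tonks, so they are not polytopes. The unit cells of $V$ have explicit attaching maps. The extra cells of $U$, and the cells of $S$, depend on choices of homotopies.

## 2. Results used

We use the model structure on $C$-coloured operads in which weak equivalences and fibrations are defined spacewise [BM]. Topological and simplicial operads have equivalent homotopy theories. We write $\operatorname{Map}$ for derived mapping spaces.

**(F1) Relative left properness [HRY].** A weak equivalence between $\Sigma$-cofibrant simplicial operads remains a weak equivalence after pushout along a cofibration.

In the tree cases, renumbering the vertices is a free action, so $\mathcal O$ is $\Sigma$-cofibrant. Hence pushout along a cofibrant replacement of $\mathcal O$ is a Quillen equivalence of undercategories. We may therefore compute derived mapping spaces under $\mathcal O$ in the strict undercategory.

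**(F2) Envelopes** ([Lu, §2.2.4], with the comparisons of models in [CM, CHH]). An operad $Z$ has a symmetric monoidal envelope $\operatorname{Env}Z$, whose objects are lists of colours. For every symmetric monoidal ∞-category $\mathcal V$,
$$\operatorname{Alg}_Z(\mathcal V)\simeq\operatorname{Fun}^{\otimes}(\operatorname{Env}Z,\mathcal V).$$
Every operad $E$ is equivalent to the endomorphism operad of a family $X=(X_c)$ in an idempotent complete $\mathcal V$, namely the idempotent completion of $\operatorname{Env}E$. The space $\operatorname{Map}(Z,E)$ is then the fibre over $X$ of $\operatorname{Alg}_Z(\mathcal V)^{\simeq}\to(\mathcal V^{\simeq})^C$.

**(F3) Quasi-units** ([Lu, §§5.4.3–5.4.4], in particular Theorem 5.4.4.5). Let $1\le k\le\infty$. Forgetting the unit identifies the space of $E_k$-algebras in $\mathcal V$ with a union of components of the space of non-unital $E_k$-algebras. These are the algebras $X$ admitting a map $\mathbf 1\to X$ whose left and right multiplications are homotopic to the identity.

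**(F4) Kelly's lemma [Ke].** In a monoidal category, the pentagon and triangle axioms imply that the two unitors $I\otimes I\to I$ agree.

## 3. The space of units

Fix a map of operads $f:W\to E$. For $Z$ under $W$, let $\operatorname{Ext}_f(Z)$ be the homotopy fibre over $f$ of
$$\operatorname{Map}(Z,E)\to\operatorname{Map}(W,E).$$
If $Z$ is obtained from $W$ by attaching cells, this is the space of strict extensions of $f$.

Let $A$ be the space of nullary operations of $E$ of colour 1. It is a non-unital $A_\infty$-space with product $ab=a\circ_1b$. Let $A^\times\subset A$ consist of those $a$ for which every $T^a_{n,i}$ is invertible in the monoid $\pi_0E(n;n)$. It is a union of path components.

**Lemma 1.** Suppose that $A^\times\neq\varnothing$.

1. Some $e\in A^\times$ satisfies $T^e_p\simeq\mathrm{id}$ for all $p$. Moreover, $A^\times$ is equivalent, as a non-unital $A_\infty$-space, to a topological group.
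2. The space of pairs consisting of a point $a\in A^\times$ and a path $aa\to a$ is contractible.
3. The derived space of semigroup maps $*\to A^\times$ is contractible.

*Proof.* (1) The operation $T_p^{ab}$ is homotopic to the composite of $T_p^a$ and $T_p^b$, in an order depending on $p$. So if two of $a,b,ab$ lie in $A^\times$, the third does too.

For $a\in A^\times$, left and right multiplication by $a$ are given by composing with $T^a_{1,0}$ and $T^a_{1,1}$. They are therefore homotopy equivalences of $A$. By the previous paragraph they restrict to weak equivalences of $A^\times$. Thus $\pi_0A^\times$ is a nonempty semigroup with bijective translations, that is, a group.

Choose $e$ in its neutral component. The class of $T^e_p$ is an invertible idempotent, hence the identity. By (F3), $A^\times$ underlies a unital $A_\infty$-space. This is grouplike, so it is equivalent to a topological group $G$.

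(2) Replace $A^\times$ by $G$. Multiplication by $a^{-1}$ identifies the space in question with the space of paths in $G$ ending at $1$, which is contractible. (Compare [JK, Theorem C] and [Kr, Theorem 18].)

(3) Adjoining a unit to the semigroup $*$ gives the monoid $M=\{1,z\}$ with $z^2=z$. Hence the mapping space is
$$\operatorname{Map}_{\rm monoids}(M,G)\simeq\operatorname{Map}_*(BM,BG).$$
The space $BM$ is contractible because $z$ is absorbing. ∎

**Proposition 2.** The space $\operatorname{Ext}_f(\mathcal P)$ is empty if $A^\times$ is empty, and contractible otherwise.

*Proof.* In case (E$_k$), Lemma 1(1) shows that $A^\times$ is nonempty exactly when a quasi-unit exists. So the claim follows from (F2) and (F3).

In the tree cases we first adjoin an idempotent and then split it. By (F1) we may work simplicially, with a strict map $f:\mathcal O\to E$ and $E$ fibrant.

*Step 1: adjoining an idempotent.* The functor sending $\mathcal O\to E$ to the simplicial semigroup $A$ preserves fibrations and weak equivalences. We describe its left adjoint $N\mapsto\mathcal O[N]$.

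Freely adjoining the elements of $N$ as nullary operations gives trees in which some unary vertices carry labels from $N$ instead of numbers. The relations $a\circ_1b=ab$ merge each string of labelled vertices into a single label. Therefore $\mathcal O[N]$ is $N$ in arity zero, and in positive arities it is
$$\coprod_{t\in\mathcal O}(N\sqcup\{1\})^{\operatorname{Edges}(t)}.$$
Here the edges include the leaves and the root. Substitution multiplies the labels of edges that become identified.

This formula shows that the left Quillen functor $\mathcal O[-]$ preserves all weak equivalences. So for $Q=\mathcal O[*]$ we obtain
$$\operatorname{Ext}_f(Q)\simeq\operatorname{Map}_{\rm semigroups}(*,A).\tag{1}$$
An operation of $Q$ of positive arity is a tree with some of its edges marked. The only nullary operation is the marked edge $z$. Erasing the marks gives a map $Q\to\mathcal P$ under $\mathcal O$. Let
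$$\varepsilon_n=T^z_{n,0}\cdots T^z_{n,n}$$
be the identity corolla of colour $n$ with all its edges marked. It is idempotent.

*Step 2: splitting it.* Define an operad $\widetilde Q$ with colours $n$ and $n'$ for each $n\in C$. Its operations are those of $Q$, subject to two conditions:

- if an input is primed, all edges at the corresponding vertex are marked;
- if the output is primed, all external edges are marked.

Composition is that of $Q$, and the identity of $n'$ is $\varepsilon_n$.

The element $\varepsilon_n$ also defines operations $\iota_n:n'\to n$ and $s_n:n\to n'$. They satisfy $s_n\iota_n=\mathrm{id}$ and $\iota_ns_n=\varepsilon_n$. Thus $\operatorname{Env}Q\to\operatorname{Env}\widetilde Q$ is fully faithful, and every object of the target is a retract of an object of the source. It is therefore an equivalence after idempotent completion. For idempotent complete $\mathcal V$, restriction gives
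$$\operatorname{Alg}_{\widetilde Q}(\mathcal V)\simeq\operatorname{Alg}_Q(\mathcal V).\tag{2}$$

Let $\pi:\widetilde Q\to\mathcal P$ erase marks and primes. Let $j:\mathcal P\to\widetilde Q$ mark every edge and prime every colour. Then $\pi j=\mathrm{id}$.

The operations $\iota_n$, together with the identities of the primed colours, form a natural transformation $\iota:j\pi\Rightarrow\mathrm{id}$. Indeed, for each operation $\varphi$, both sides of
$$\varphi\circ(\iota,\dots,\iota)=\iota\circ j\pi(\varphi)$$
are the underlying tree of $\varphi$ with every edge marked. In positive arity this holds because every edge meets a vertex. In arity zero it holds because the only edge is already marked.

Consequently $j^*\pi^*=\mathrm{id}$, and there is a natural map $\pi^*j^*X\to X$ of $\widetilde Q$-algebras. This map is an equivalence exactly when $X$ inverts every $\iota_n$, and every algebra in the image of $\pi^*$ does so. Hence $\pi^*$ identifies $\operatorname{Alg}_{\mathcal P}(\mathcal V)$ with the full subcategory of algebras inverting every $\iota_n$. These are also the algebras inverting every $\varepsilon_n$.

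*Step 3: conclusion.* By Step 2, (2) and (F2), the map $\operatorname{Map}(\mathcal P,E)\to\operatorname{Map}(Q,E)$ is the inclusion of the components on which every $\varepsilon_n$ becomes invertible.

A product of commuting elements of a monoid is invertible exactly when each factor is. So the condition says that $z$ maps into $A^\times$. By (1),
$$\operatorname{Ext}_f(\mathcal P)\simeq\operatorname{Map}_{\rm semigroups}(*,A^\times).$$
Now apply Lemma 1(3). ∎

## 4. Proof of Theorem A

Let $Z$ be $V$ or $V^{\min}$. Let $j$ run over the ports in the first case and over the colours in the second.

The map $W\to\mathcal P$ extends to $Z$. In the tree cases, send $u$ to the tree with no vertex, so that each $T_j$ goes to an identity. In case (E$_k$), use that $\mathcal P(0)$ and $\mathcal P(1)$ are contractible.

Fix $f:W\to E$. The space $\operatorname{Ext}_f(Z)$ fibres over the space of pairs $(u\in A,\ \alpha:uu\to u)$. The fibre is the product over $j$ of the spaces of pairs $(\lambda_j,\kappa_j)$. The $j$-th factor is the homotopy fibre over $a_j$ of
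$$T_j\circ-\ :\ \operatorname{Paths}(T_j,\mathrm{id})\longrightarrow\operatorname{Paths}(T_j^2,T_j),\tag{3}$$
where paths are taken in the appropriate space $E(n;n)$.

If $u\notin A^\times$, some $T_j$ is not invertible. The source of (3) is then empty.

If $u\in A^\times$, composition with each $T_j$ is a homotopy equivalence of $E(n;n)$. Then (3) is a weak equivalence, so every factor is contractible.

By Lemma 1(2), $\operatorname{Ext}_f(Z)$ is empty if $A^\times$ is empty and contractible otherwise. Proposition 2 says the same of $\operatorname{Ext}_f(\mathcal P)$. Hence $\operatorname{Map}(\mathcal P,E)\to\operatorname{Map}(Z,E)$ is an equivalence on every homotopy fibre over $\operatorname{Map}(W,E)$, and so it is an equivalence. Since $E$ is arbitrary, $Z\to\mathcal P$ is a weak equivalence. ∎

## 5. Proof of Theorem B

We adapt Whitehead's method of trading cells. It uses two moves.

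*Expansion.* Attach a $d$-cell along a sphere that has a chosen filling. Then attach a $(d+1)$-cell between the new cell and that filling. Together these form a pushout of the free operad map on a hemisphere inclusion $D^d\to D^{d+1}$. So an expansion, or a family of expansions, is a trivial cofibration.

*Collapse.* An expansion $Z\to Z'$ of a cellular operad has a retraction $Z'\to Z$ sending the new $d$-cell to the chosen filling. This retraction is a weak equivalence between cofibrant objects, so its pushout along a cofibration is a weak equivalence. Thus, if $Y$ is obtained from $Z'$ by attaching cells, $Y\to Y\sqcup_{Z'}Z$ is a weak equivalence. Its target is obtained from $Z$ by attaching cells of the same dimensions and colours.

We choose all fillings and retractions to be cellular. All the moves below take place under $W$.

*Step 1.* Expand $V$ by:

- a nullary 2-cell $\delta$ between $\alpha$ and $\lambda_{1,0}(u)$, with a 3-cell $\delta'$;
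- the triangles $\mu_{m,i,n}$, with 3-cells $\mu'_{m,i,n}$.

The required fillings exist. In cases (P), (S) and (E$_1$), all components of $V$ are contractible by Theorem A. For general $k$, the loops in question come from the operad $V$ built on $\mathcal K$, where they can be filled.

*Step 2.* The resulting operad contains $K$, and $K\to K\cup\{\alpha,\delta\}$ is an expansion. Collapse it. We obtain an operad
$$V_2=K\cup\{\kappa_p,\ \delta',\ \mu'_{m,i,n}\}$$
weakly equivalent to $\mathcal P$. The cell $\kappa_p$ is now attached along a loop in $K$, namely its original boundary with $\alpha$ replaced by $\lambda_{1,0}(u)$.

*Step 3.* These loops are null-homotopic in $K$.

For $p=(n,i)$ with $i\ge1$, the loop is the boundary of $\mu_{n,i,1}(x,u)$.

For $p=(n,0)$, the triangle $\mu_{1,1,n}(u,x)$ fills the same loop with $\lambda_{1,1}(u)$ in place of $\lambda_{1,0}(u)$. The fundamental groupoid of the space of nullary operations of $K$ is a monoidal category, since it satisfies the pentagon and triangle axioms. By (F4), the paths $\lambda_{1,1}(u)$ and $\lambda_{1,0}(u)$ are homotopic in $K$ relative to their endpoints. This gives the required filling.

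*Step 4.* The cell $\kappa_p$ and its filling in $K$ form a 2-sphere of unary operations. This sphere is null-homotopic in $V_2$, because the unary components of $\mathcal P$ are contractible. Expand $V_2$ by a 3-cell $\kappa'_p$ attached along it and a 4-cell $\kappa''_p$.

Now $K\to K\cup\{\kappa_p,\kappa'_p\}$ is itself a family of expansions. Collapsing it leaves
$$U=K\cup\{\delta',\ \mu'_{m,i,n},\ \kappa''_p\}.$$
This operad has the stated cells and is weakly equivalent to $\mathcal P$ under $W$. Since $U$ is cofibrant under $W$ and $\mathcal P$ is fibrant, the equivalence is represented by a map $U\to\mathcal P$ under $W$. ∎

## 6. Proof of Theorem C

**(1)** Order the attached cells by dimension. Let the $j$-th have dimension $d_j$ and arity $r_j$. Fix integers $q\ge1$ and $m\ge 2+\max_j d_j$.

Take a topological abelian group
$$X=\mathbb Z/q\times K(\mathbb F_2,m),$$
and let $E$ be its endomorphism operad. Addition defines a map $Z\to\mathcal P\to E$. Let $f$ be its restriction to $W$.

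For $i\ge1$ and any base point, $\pi_iE(r)=H^{m-i}(X^r;\mathbb F_2)$. The space $X^r$ has $q^r$ components, each of them $(m-1)$-connected. So every component of $E(r)$ is a $K(\mathbb F_2^{\,q^r},m)$.

Consider the space of extensions of $f$ over the first $j$ cells. Let $Y_j$ be its component containing the given extension. Then $Y_0$ is a point, and $Y_j\to Y_{j-1}$ is a fibration with fibre
$$K(\mathbb F_2^{\,q^{r_j}},\,m-d_j).$$
For $d_j=0$ this holds because the map is a product projection. For $d_j>0$, the space of fillings of the attaching sphere is nonempty, hence equivalent to $\Omega^{d_j}E(r_j)$.

Thus each $Y_j$ is simply connected, with finite homotopy groups, almost all zero. By the long exact sequence, the number $\prod_i|\pi_i|^{(-1)^i}$ is multiplicative in these fibrations. The last $Y_j$ is contractible by Proposition 2. Taking logarithms gives
$$\sum_j(-1)^{d_j}q^{r_j}=0 .$$
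This holds for every $q\ge1$, so each coefficient of this polynomial in $q$ vanishes.

**(2)** We may assume that there are finitely many cells. One of them is nullary, since $W(0)$ is empty and $\mathcal P(0)$ is not.

Suppose that all of them are nullary. Give the set $\{0,1\}$ the constant product $0$. This $W$-algebra structure takes values in the operad of maps sending $(0,\dots,0)$ to $0$, whose nullary space is a point. So it extends to $Z$. The set $\{0,1\}$ is then an algebra over $\pi_0Z=\pi_0\mathcal P$, and its product has a unit. This is false.

Hence cells occur in at least two arities. By (1), each of these arities has at least two cells.

**(3)** The presentation $K$ has one even cell of arity 0, two odd cells of arity 1, and one even cell of arity 2. If $Z$ has finitely many attached cells, (1) forces at least four more. Two of them are unary and of even dimension, which must be at least 4.

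It remains to exclude infinitely many further cells, all of dimension 3. Use the construction in (1) with $q=1$ and $m=5$, and attach all these cells to $K$ at once. We get a fibration whose total space is contractible and whose base has finite homotopy groups. Its fibre is an infinite product of copies of $K(\mathbb F_2,2)$, so it has infinite $\pi_2$. This contradicts the long exact sequence. ∎

## 7. Proof of Theorem D

We work in case (S), by induction on the arity.

In arity 1, take the Boardman–Vogt resolution $G_n\to\Sigma_n$ of each symmetric group [BV]. It is a weak equivalence of monoids. The monoid $G_n$ is cellular, with one generating $(d-1)$-cube for each string of $d\ge1$ non-identity permutations. Since $\mathcal T_1=\coprod_n\Sigma_n$, these are the required cells.

Let $r\ge2$. Suppose that we have built $S_{<r}\to\mathcal O$ with the required generators in arities below $r$, including the operahedra, and that this map is a weak equivalence in those arities. Let $D$ be the arity $r$ part of $S_{<r}$. Let $D_t$ be its fibre over a tree $t\in\mathcal O(r)$.

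**Claim.** We have $D_t\simeq S^{r-3}$, where $S^{-1}=\varnothing$. If the leaves of $t$ are numbered in planar order, the inclusion $\partial P_t\to D_t$ is an equivalence.

*Proof of the claim.* A cell of $D_t$ is a tree of generators with inputs $1,\dots,r$. For $I\subset\{1,\dots,r\}$ with $2\le|I|<r$, let $D_t^I$ be the subcomplex of cells in which $I$ is the set of inputs above some edge. These subcomplexes cover $D_t$, because all generators have arity below $r$.

An intersection of some of them is empty unless the sets $I$ are vertex sets of subtrees of $t$ that are pairwise nested or disjoint. Suppose that they are. The intersection is then the fibre over $t$ of a product of spaces $S_{<r}(r')$ with $2\le r'<r$, balanced over the monoids $G_n$. There is one factor for each set $I$ and one for the whole tree.

Each factor is built from free cells for the action of $G_n$ at its output. Indeed, each of its cells is uniquely a string of unary generators applied to a tree whose root generator is not unary. The balanced product is therefore a homotopy balanced product. By induction it is equivalent to the corresponding product of the sets $\mathcal O(r')$, balanced over the groups $\Sigma_n$.

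These groups act freely on leaf numberings, so the latter product is discrete. It has exactly one point over $t$, namely the decomposition of $t$ along the given subtrees. Hence every nonempty intersection is contractible.

The cover of $\partial P_t$ by its facets has the same nerve, and its nonempty intersections are also contractible. The inclusion respects the two covers. The claim follows from the nerve lemma. ∎

Let $H$ be the topological category whose objects are the colour profiles of arity $r$. A morphism consists of a permutation of the inputs, together with an element of the appropriate $G_n$ at each input and at the output. Both $D$ and $\mathcal O(r)$ are $H$-spaces.

There are no nullary operations. So attaching an operadic cell of arity $r$ leaves the lower arities unchanged, and attaches one free $H$-cell in arity $r$.

Since $\pi_0H$ is a groupoid, taking homotopy orbits is an equivalence from the homotopy theory of $H$-spaces over $\mathcal O(r)$ to that of spaces over $\mathcal O(r)_{hH}$. Under this equivalence, free $H$-cell attachments correspond to ordinary cell attachments.

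The map $H\to\pi_0H$ is an equivalence. A morphism in the action groupoid of $\pi_0H$ on $\mathcal O(r)$ is exactly an isomorphism of the underlying non-planar, unnumbered trees. Hence $\mathcal O(r)_{hH}\simeq B\mathcal T_r$. By the claim, the map
$$D_{hH}\longrightarrow B\mathcal T_r$$
has homotopy fibre $S^{r-3}$.

Replace this map by a fibration. Over a $d$-cell of $B\mathcal T_r$ it is fibre homotopically trivial. That cell therefore contributes the pair
$$(D^d,\partial D^d)\times(D^{r-2},S^{r-3})$$
to the mapping cylinder, which is one cell of dimension $r+d-2$. So attaching one such cell to $D_{hH}$ for each nondegenerate $d$-simplex turns the map into an equivalence.

Attach the corresponding operadic cells, choosing cellular attaching maps. For $d=0$ the attaching map is the inclusion of a fibre. By the claim we may take it to be $\partial P_t\to D_t$, so the new cell is the operahedron $P_t$. The resulting operad maps to the discrete operad $\mathcal O$ by a weak equivalence in arities at most $r$. This completes the induction. ∎

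## 8. The four families: proof of Corollary E

**Unital operahedra.** Apply Theorem B to the operad of operahedra. Let $U_t$ be the fibre of $U\to\mathcal P$ over a tree $t$. It is a contractible CW complex containing $P_t$.

Its vertices are the terms in the $\circ_i$ and $u$ that represent $t$. Its edges are the instances of the unitors and of the isomorphisms $\beta$ and $\theta$ of [CL]. Its 2-cells are the bifunctoriality and naturality squares, the pentagons and hexagons of [CL], and the triangles.

As in [CL], the vanishing of $\pi_1U_t$ says that all formal diagrams commute in a categorified operad with units. The triangle is the only unit axiom needed. In particular, no axiom relating $\theta$ to the unit is required.

The vanishing of $\pi_dU_t$ for all $d$ says that every formal $d$-sphere of coherence cells can be filled. Moreover, for every symmetric monoidal ∞-category $\mathcal V$, such as that of $(\infty,n)$-categories, Theorem B gives
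$$\operatorname{Alg}_U(\mathcal V)\simeq\operatorname{Alg}_{\mathcal P}(\mathcal V).$$
So the listed cells define fully coherent unital operads in every categorical dimension.

**Symmetric operahedra.** These are the fibres of $S\to\mathcal O$, which are contractible by Theorem D. Both the group actions and their compatibility with the $\circ_i$ are relaxed up to coherent homotopy.

**Unital symmetric operahedra.** These are the fibres of $U\to\mathcal P$ for the model $W=S$. They are contractible by Theorem B.

**Unital permutoassociahedra.** For a nonempty finite set $L$ of letters, let $KP_L$ be the permutoassociahedron, realized as the order complex of its face poset. Let $e_L$ be its top cell.

Its faces are the parenthesized ordered partitions of $L$ [Ka, CL]. Thus each face is uniquely a cell of the associahedron $\mathcal K_r$ applied to $e_{L_1},\dots,e_{L_r}$, for an ordered partition $(L_1,\dots,L_r)$ of $L$ with $r\ge 1$. In other words, the family $KP$ is a $\mathcal K$-algebra under grafting on disjoint sets of letters, obtained by freely attaching the cells $e_L$.

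Let $U$ be the operad of Theorem B for $W=\mathcal K$. Let $U_r$ be its component of arity $r$ with the inputs in the standard order. Define $uKP$ as the $U$-algebra obtained by attaching the same cells $e_L$ along the same maps. Then $uKP_\varnothing=U_0$ is contractible.

For $L\ne\varnothing$, filter $KP_L\subset uKP_L$ by the subcomplexes of cells with at least $r$ blocks, letting $r$ decrease. At stage $r$, for each ordered partition into $r$ blocks, one attaches
$$\mathcal K_r\times\prod_ie_{L_i}\quad\text{along}\quad\mathcal K_r\times\partial\Big(\prod_ie_{L_i}\Big)$$
on the first side. On the second side one does the same with $U_r$ in place of $\mathcal K_r$. The inclusions $\mathcal K_r\to U_r$ are homotopy equivalences by Theorem B. By the gluing lemma, so is $KP_L\to uKP_L$. Hence $uKP_L$ is contractible.

The vertices of $uKP_L$ are the parenthesized words containing each letter of $L$ once and any number of units. Its edges are associators, unitors and transpositions of two letters. Its 2-cells are bifunctoriality and naturality squares, pentagons, triangles and Kapranov's dodecagons. This is Kapranov's presentation with the classical unit laws added. ∎
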